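# Beyond the linear threshold in strong multiplicity one for hyperbolic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D(T)$ count the spectral parameters up to $T$ at which the Laplace spectra of two compact hyperbolic manifolds disagree. Kelmer proved that $D(T)=o(T)$ forces isospectrality. We show that the weaker bound $D(T)\le cT\log\log T$ forces the quotient of the two Selberg zeta functions to be a quotient of exponential polynomials. Unless the manifolds are isospectral, this requires exponentially large length multiplicities. For surfaces we determine the form of the exceptions: the unmatched parameters lie in finitely many arithmetic progressions attached to Salem numbers. We show that such exceptions exist. We also improve Kelmer's threshold for the length spectrum to an order that is optimal for surfaces.

## 1. Introduction

Let $\mathcal H$ be a real, complex, quaternionic or octonionic hyperbolic space of real dimension $d\ge2$, with maximal sectional curvature $-1$ and volume entropy $2\rho$. For the hyperbolic plane, $\rho=1/2$. Let $M_1,M_2$ be quotients of $\mathcal H$ by torsion-free uniform lattices in its connected isometry group.

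Write the eigenvalues of the Laplacian on functions as $\rho^2+r^2$, with $r\in[0,\infty)\cup i(0,\rho]$. Let $\mu(r)$ be the multiplicity of this eigenvalue on $M_1$ minus its multiplicity on $M_2$. Let $\nu(\ell)$ be the corresponding difference of the numbers of oriented primitive closed geodesics of length $\ell$. Put
$$D^\pm(T)=\sum_{0<r\le T}\max(\pm\mu(r),0),\qquad D=D^++D^-,\qquad D_L(T)=\sum_{\ell\le T}|\nu(\ell)|.$$
If the volumes differ, Weyl's law gives $D(T)\gg T^d$. The interesting case is therefore that of equal volumes.

### Previous results

Two spectra that agree with finitely many exceptions are equal. This is due to Elstrodt–Grunewald–Mennicke [EGM] in dimension three and to Bhagwat–Rajan [BR] in general; see [NI] for recent work on this hypothesis. Kelmer [Ke, Theorems 1(1) and 2] proved that $M_1$ and $M_2$ are isospectral if either
$$D(T)=o(T)\qquad\text{or}\qquad D_L(T)\ll e^{\alpha T}\ \text{ for some }\alpha<\rho .$$
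He left open whether these thresholds are sharp. Bartel and Page [BP] found non-isospectral arithmetic hyperbolic 3-orbifolds with $D(T)=O(T)$. So a result beyond the linear threshold should be expected to have exceptions.

For general Dirichlet series, Bombieri–Perelli [BoP] and Li [Li] proved linear lower bounds for the number of zeros and poles. I know of no earlier result that constrains a general pair $M_1,M_2$ under a superlinear bound on $D(T)$, apart from the equality of volumes.

### New results

For an oriented closed geodesic $\gamma$, let $\ell_\gamma$ be its length and $j_\gamma$ the number of times it covers a primitive geodesic. Let $\mathcal P_\gamma$ be its linear Poincaré map, and put $\Delta_\gamma=|\det(1-\mathcal P_\gamma)|^{1/2}\asymp e^{\rho\ell_\gamma}$. The Selberg zeta function of $M$ is given by
$$Z_M(\rho+z)=\exp\Big(-\sum_\gamma \frac{e^{-z\ell_\gamma}}{j_\gamma\Delta_\gamma}\Big),\qquad \Re z>\rho .$$
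Set
$$F(z)=\frac{Z_{M_1}(\rho+z)}{Z_{M_2}(\rho+z)}=\exp\Big(-\sum_\ell a_\ell e^{-\ell z}\Big),\qquad \mathcal E=\{\ell: a_\ell\neq0\}.$$
The set $\mathcal E$ contains every length that occurs on only one of the two manifolds.

An *exponential polynomial* is a finite sum $\sum c_\lambda e^{-\lambda z}$ with complex coefficients and real *frequencies* $\lambda$. We call $F$ *rational* if it is a quotient of two exponential polynomials.

**Theorem 1.** *Suppose that $M_1$ and $M_2$ have equal volume and are not isospectral.*

*(a) If $F$ is not rational, then for both signs*
$$\lim_{T\to\infty}\frac{D^\pm(T)}{T}=\infty\qquad\text{and}\qquad \limsup_{T\to\infty}\frac{D^\pm(T)}{T\log\log T}\ge\frac1{2\pi^2\rho}.$$

*(b) If $F$ is rational, then $D^\pm(T)/T\to\beta/\pi$ for a number $\beta$ with $\min\mathcal E\le\beta<\infty$. The set $\mathcal E$ lies in a finitely generated additive semigroup. There is a $k$ such that, for arbitrarily large $\ell$, one of the manifolds has at least $e^{\rho\ell}\ell^{-k}$ closed geodesics of length $\ell$.*

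*In both cases, $(D^\pm(T)-D^\pm(T-Y))/Y$ has the same limit as $D^\pm(T)/T$ when $T\to\infty$, $Y\le T$ and $Y/\log T\to\infty$.*

Since $2\pi^2<20$, the theorem and Weyl's law give the following. Part (i) already contains Kelmer's spectral threshold.

**Corollary 2.** *(i) If $\liminf D(T)/T<\frac2\pi\min(\operatorname{sys}M_1,\operatorname{sys}M_2)$, then $M_1$ and $M_2$ are isospectral.*

*(ii) If $D(T)\le \frac1{20\rho}T\log\log T$ for all large $T$, then $F$ is rational. If in addition the length multiplicities of both manifolds are $O_k(e^{\rho\ell}\ell^{-k})$ for every $k$, then the manifolds are isospectral.*

For surfaces the rational case can be described explicitly. By a *Salem number* we mean an algebraic integer $\tau>1$, conjugate to $1/\tau$, whose remaining conjugates have modulus one. Degree two is allowed.

**Theorem 3.** *Let $M_1,M_2$ be closed orientable hyperbolic surfaces. If they have equal area and $F$ is rational, then*
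$$F(z)=\prod_{i=1}^k(1-\alpha_i\tau_i^{-z})^{n_i},\qquad n_i\in\mathbb Z,\quad|\alpha_i|=1,\tag{1}$$
*where each $\tau_i>1$ has a power that is a Salem number. Thus, on $r>0$, the function $\mu$ is an integer combination of indicator functions of arithmetic progressions with steps $2\pi/\log\tau_i$.*

*The surfaces are isospectral under either of the following hypotheses:*

*(i) $\liminf D(T)/T\le 3/10$;*

*(ii) $D(T)\le\frac1{10}T\log\log T$ for all large $T$, and neither surface has a closed geodesic whose length is the logarithm of a Salem number.*

The constant in (i) is independent of the genus and the injectivity radius. Length functions are nonconstant and real analytic on Teichmüller space, so the condition on lengths in (ii) holds outside a countable union of proper analytic subsets.

**Theorem 4.** *For every $\mathcal H$, if $\limsup_{T\to\infty}\rho Te^{-\rho T}D_L(T)<1$, then $M_1$ and $M_2$ are isospectral.*

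**Theorem 5.** *There are non-isospectral closed hyperbolic surfaces with $D(T)\asymp T$ and $D_L(T)\ll e^{T/2}/T$.*

So case (b) of Theorem 1 occurs among manifolds, and the condition on lengths in Theorem 3(ii) cannot be removed. For surfaces, Theorems 3(i) and 4 are optimal up to the values of the constants. I do not claim that the order $T\log\log T$ is optimal.

### Method

We construct Padé approximants $P/Q$ to $F$ by exponential polynomials. If $QF-P$ is nonzero, its rapid decay forces $F$ to have many poles. This is in the spirit of Borel's rationality criterion, and the dimension count resembles Steinmetz's device in Nevanlinna theory [St].

The conclusion is related to the theory of Fourier quasicrystals [KS, OU]. Olevskii and Ulanovskii show that those with unit masses are zero sets of exponential polynomials. Here the masses have both signs, and their density is not assumed finite.

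## 2. Preliminaries

In Sections 2–5 the volumes are equal. All our Dirichlet series have finitely many frequencies below any given bound.

We use three standard facts (see [Ga1, Ga2]). First, $D(T)\ll T^d$. Second, each $M_j$ has $O(e^{2\rho X})$ closed geodesics of length at most $X$. Third, the difference of the two Selberg trace formulas reads
$$\sum_r\mu(r)h(r)=\sum_\ell \ell a_\ell\, g(\ell),\qquad h(r)=\int_{\mathbb R}g(t)e^{irt}\,dt. \tag{2}$$
Here $h$ is even, and is holomorphic and $O((1+|r|)^{-2d})$ in a strip $|\Im r|\le\rho+\epsilon$.

**Lemma 6.** *The function $F$ extends to an even meromorphic function of finite order. It has order $\mu(r)$ at $\pm ir$ for $r\ne0$, order $2\mu(0)$ at $0$, and no other zeros or poles. For $\Re z>\rho$ it is an absolutely convergent Dirichlet series whose frequencies lie in the additive monoid $S$ generated by $\mathcal E$. Moreover*
$$\#(S\cap[0,X])\ll_\epsilon e^{(2\rho+\epsilon)X}. \tag{3}$$

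*Proof.* Expanding the exponential gives the Dirichlet series. For $s>2\rho$,
$$\sum_{\lambda\in S}e^{-s\lambda}\le\prod_{\ell\in\mathcal E}(1-e^{-s\ell})^{-1}<\infty,$$
which gives (3).

Fix distinct $z_1,\dots,z_d>\rho$ and put
$$h_z(r)=\frac{2z}{r^2+z^2}\prod_{j=1}^d\frac{z_j^2-z^2}{z_j^2+r^2}=\frac{2z}{r^2+z^2}+\sum_{j=1}^d\frac{c_j(z)}{r^2+z_j^2}.$$
The $c_j$ are odd polynomials. Since $2z/(r^2+z^2)$ is the transform of $e^{-z|t|}$, formula (2) gives, for $\Re z>\rho$,
$$\frac{F'}{F}(z)=\sum_r\mu(r)h_z(r)+(\text{an odd polynomial}).$$
The right side is odd and meromorphic on $\mathbb C$. Its poles are simple, with the stated integers as residues. Hence $F$ is meromorphic with the stated divisor, and $F(-z)/F(z)$ is constant. The constant is $1$ because the order at $0$ is even.

Each $h_z(r)-(z-ir)^{-1}-(z+ir)^{-1}$ is a polynomial in $z$ of degree less than $2d$. Differentiating sufficiently often shows that $F$ is a quotient of canonical products times the exponential of a polynomial. So $F$ has finite order. ∎

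In particular, $\mathcal E=\emptyset$ implies isospectrality. Exchanging $M_1$ and $M_2$ replaces $F$ by $1/F$ and exchanges $D^+$ and $D^-$.

The *width* of a nonzero exponential polynomial is its largest frequency minus its smallest. We need two classical facts about an exponential polynomial $E$.

**(E1)** If $E$ has width $w$, then it has $wY/2\pi+O_E(1)$ zeros, counted with multiplicity, in every horizontal strip of height $Y$ [La].

**(E2)** If $E$ has at most $N$ terms, with frequencies in $[-b,b]$, then for all $z,w\in\mathbb C$ and $\epsilon>0$,
$$|E(z)|\le e^{b|\Re(z-w)|}\Big(C+\frac{C|z-w|}{\epsilon}\Big)^N\max_{|t|\le\epsilon}|E(w+it)|,$$
where $C$ is absolute.

To obtain (E2), translate and scale so that $w=0$ and $\epsilon=1$. For $z\in i\mathbb R$ the inequality is Turán's lemma (see [Na, Theorem I]). For $\pm\Re z\ge0$ it then follows from the maximum principle applied to the bounded holomorphic function $e^{\mp bz}(1\pm z)^{-N}E(z)$.

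## 3. Padé approximation and the linear range

The frequencies of $F$ may generate a group of infinite rank. Approximants nevertheless exist, with a bound on their number of terms.

**Lemma 7.** *Let $\eta>0$, let $m\ge2$ be an integer, and put $k=\#(S\cap[0,2m\eta])$. There are even exponential polynomials $P$ and $Q\ne0$ such that:*

- *their frequencies lie in $(-m\eta,m\eta)$;*
- *each has at most $2m(6mk)^{2k}$ terms;*
- *all frequencies of the Dirichlet series $QF-P$ are at least $(m-1)\eta$.*

*Proof.* Let $\lambda_1,\dots,\lambda_k$ be the elements of $S\cap[0,2m\eta]$. Put
$$\Omega_n=\Big\{\sum_i c_i\lambda_i: c_i\in\mathbb Z,\ |c_i|\le n\Big\}+\eta\mathbb Z,\qquad w_n=\#(\Omega_n\cap[0,\eta)).$$
The set $\Omega_n$ is symmetric and $\eta$-periodic, and $1\le w_n\le(2n+1)^k$.

There is an $n\le(4mk)^2$ with
$$(2m-1)w_{n+1}<2m\,w_n. \tag{4}$$
Otherwise, for $n=(4mk)^2+1$, we would have $e^{n/2m}\le w_n\le(2n+1)^k\le e^{2k\sqrt n}$, which is false.

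Fix an $n$ satisfying (4). The pairs $(P,Q)$ of even exponential polynomials with frequencies in $\Omega_n\cap(-m\eta,m\eta)$ form a vector space of dimension $2mw_n$. Every frequency of $QF-P$ below $(m-1)\eta$ belongs to $\Omega_{n+1}\cap[-m\eta,(m-1)\eta)$, which has $(2m-1)w_{n+1}$ elements. By (4), some nonzero pair makes all the corresponding coefficients vanish.

If $Q=0$, then $P$ is even and has only positive frequencies, so $P=0$. Hence $Q\neq0$. The number of terms is at most $2m(2n+1)^k\le2m(6mk)^{2k}$. ∎

A limit *over windows* means a limit as $T\to\infty$ with $Y\le T$ and $Y/\log T\to\infty$. Define, over windows,
$$\beta^\pm=\pi\liminf\frac{D^\pm(T)-D^\pm(T-Y)}{Y}\in[0,\infty].$$

**Lemma 8.** *Let $P,Q$ be even exponential polynomials. If $H=QF-P$ is nonzero and has least frequency $X>0$, then $\beta^-\ge X$.*

*Proof.* Fix $\epsilon>0$. Choose $A>\rho$ so large that $H\ne0$ and $|H'/H+X|\le\epsilon$ on $\Re z\ge A$. Since $H$ is even, $|H'/H-X|\le\epsilon$ on $\Re z\le-A$.

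In the strip $|\Re z|\le A$, the function
$$\phi(z)=\frac1{\pi A\cos(z/A)}$$
is holomorphic, has positive real part, and is $O(e^{-|\Im z|/A})$. On each vertical line in the strip,
$$\int\phi(x+iy)\,dy=1,\qquad\int|\phi(x+iy)|\,dy\le\frac1{\cos1}<2.$$

For real $t$, integrate $\phi(z-it)H'(z)/H(z)$ around the strip. The horizontal sides contribute nothing in the limit: $H$ has finite order, so $H'/H$ is polynomially bounded across the strip at suitable heights tending to $\pm\infty$. We obtain
$$\Big|\sum_p\operatorname{ord}_p(H)\,\phi(p-it)+\frac X\pi\Big|\le\epsilon.$$
Take real parts and discard the zeros. Every pole of $H$ is a pole of $F$ of at least the same multiplicity. Counting with multiplicity, we get
$$\sum_{p\text{ pole of }F}\Re\phi(p-it)\ge\frac X\pi-\epsilon .$$

Integrate over $t\in[T-Y+L,\,T-L]$, where $L=(d+2)A\log T=o(Y)$. Each pole $ir$ with $T-Y<r\le T$ contributes at most $1$. The imaginary part of every other pole is at distance at least $L$ from the range of integration. Since $F$ has $O(R^d)$ poles in $|z|\le R$, those poles contribute $O(1)$ in total. Thus
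$$D^-(T)-D^-(T-Y)\ge(X/\pi-\epsilon)(Y-2L)-O(1).$$
Divide by $Y$, pass to the limit, and let $\epsilon\to0$. ∎

### Proof of Theorem 1, apart from the $T\log\log T$ bound

If $F$ is rational, then $\beta^\pm<\infty$ by (E1).

Conversely, suppose that $\beta^-<\infty$, and let $b>\beta^-$. Choose $m$ and $\eta$ with $\beta^-<(m-1)\eta<m\eta\le b$, and take $P,Q$ from Lemma 7. Lemma 8 forces $QF-P=0$. So $F=P/Q$ is rational, with $P,Q$ even and with frequencies in $(-b,b)$.

By (E1), for both signs the upper limit of $(D^\pm(T)-D^\pm(T-Y))/Y$ over windows is at most $b/\pi$. Letting $b\downarrow\beta^-$, it is at most $\beta^-/\pi$. The same argument applies with the manifolds exchanged. It follows that both limits over windows exist and have a common value $\beta/\pi$, and that $\beta<\infty$ exactly when $F$ is rational. The choice $Y=T$ gives the limits of $D^\pm(T)/T$.

Now let $F$ be rational. Since the manifolds are not isospectral, $F\ne1$, and the least frequency of $F-1$ is $\min\mathcal E$. The exponential polynomial $P-Q=Q(F-1)$ is even and nonzero, so its least frequency is at most $0$. That frequency also exceeds $-b+\min\mathcal E$. Hence $\min\mathcal E<b$ for every $b>\beta$, which gives $\min\mathcal E\le\beta$.

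Divide $P$ and $Q$ by their common lowest term, and let $\lambda_1,\dots,\lambda_k$ be the positive frequencies that then occur. Expanding the logarithms gives $\mathcal E\subset\sum_i\mathbb Z_{\ge0}\lambda_i$. In particular, $\mathcal E$ has $O(X^k)$ elements below $X$, so $\sum_{\ell\in\mathcal E}\ell^{-k-1}<\infty$.

On the other hand $\sum|a_\ell|=\infty$. Otherwise $F$ would be bounded on $\Re z>0$, whereas it has poles on the imaginary axis because $\beta>0$. Therefore $|a_\ell|\ge\ell^{-k-1}$ for arbitrarily large $\ell$. Each geodesic of length $\ell$ contributes $O(e^{-\rho\ell})$ to $a_\ell$. The assertion on multiplicities follows, with exponent $k+2$. ∎

## 4. The bound $T\log\log T$

By symmetry it suffices to treat $D^-$. Suppose, for a contradiction, that $F$ is not rational and that
$$D^-(T)\le cT\log\log T\quad\text{for all large }T,\qquad\text{where }0<c<\frac1{2\pi^2\rho}.$$
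We will show that the Padé remainders are then extremely small. Comparing consecutive approximants will show that they cannot decrease so quickly.

Throughout this section $m$ is a large integer, and all constants are independent of $m$.

### Setup

Fix $\kappa_1,\kappa_2$ with $4\rho<\kappa_1<\kappa_2<2/(\pi^2c)$, and put
$$N_m=\exp\exp(\kappa_1m),\qquad R_m=\exp\exp(\kappa_2m).$$
Then $R_m$ eventually exceeds every fixed power of $N_m$.

Take $P_m,Q_m$ from Lemma 7 with $\eta=1$. Put $H_m=Q_mF-P_m$, which is nonzero because $F$ is not rational, and
$$W_m=P_mQ_{m+1}-P_{m+1}Q_m=Q_mH_{m+1}-Q_{m+1}H_m. \tag{5}$$
By (3) and Lemma 7, each of $P_m,Q_m,Q_{m+1},W_m$ has at most $N_m$ terms. Their frequencies lie in $[-3m,3m]$.

Let $a=\rho+2$, and define
$$\Sigma=\{|\Re z-a|\le1\},\qquad\Sigma_m=\{|\Re z-a|\le1-\tfrac1m\},\qquad [f]=\max_{|t|\le1}|f(a+it)|.$$
The function $F$ is bounded on $\Re z\ge a-1$. Scale each pair so that $\max([P_m],[Q_m])=1$. Put
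$$\epsilon_m=\frac1m-\frac1{m+1},\qquad\Xi_m(z)=\exp\big(N_m^2+m^{-3}|z|^{1/2}\big).$$
For $E\in\{P_m,Q_m,Q_{m+1},W_m\}$ and $z\in\Sigma$, (E2) gives
$$|E(z)|\le\Xi_m(z)[E],\qquad[E]\le\Xi_m(z)\max_{|t|\le\epsilon_m/2}|E(z+it)|. \tag{6}$$
Indeed, in both applications the logarithm of the factor in (E2) is at most
$$N_m\log(1+|z|)+O(N_m\log m)\le m^{-3}|z|^{1/2}+O(N_m\log N_m).$$

We measure the remainder by
$$\theta_m=\sup_{z\in\Sigma_m}|H_m(z)|\exp\big(-(1+\tfrac1m)|z|^{1/2}\big).$$
This number is finite and positive.

### Step 1: the remainder is relatively small near the origin

We claim that
$$|H_m(z)|\le e^{-R_m}\theta_m\qquad\text{for }z\in\Sigma,\ |z|\le R_m^{1/2}. \tag{7}$$

The function $H_m(z)\exp((m-1)(z-a)-3\sqrt z)$ is bounded and holomorphic on $\Re z\ge a$. On the boundary line its modulus is at most $\theta_m$, because $3\Re\sqrt z\ge2|z|^{1/2}$. The maximum principle and the evenness of $H_m$ give
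$$|H_m(z)|\le\theta_m\exp\big(-(m-1)(|\Re z|-a)+3|z|^{1/2}\big)\qquad(|\Re z|\ge a). \tag{8}$$

Let
$$\Pi(z)=\Pi_0(z)\prod_{r>0}(1+z^2/r^2)^{\max(-\mu(r),0)},$$
where $\Pi_0$ is the monic polynomial whose zeros are the real poles of $F$, with multiplicity. These lie in $[-\rho,\rho]$. Partial summation gives, as $|z|\to\infty$,
$$\log|\Pi(z)|\le O(\log|z|)+\int_0^\infty\frac{2|z|^2D^-(t)}{t(t^2+|z|^2)}\,dt\le(\pi c+o(1))|z|\log\log|z|. \tag{9}$$
For $z\in\Sigma$ we have $|\Pi_0(z)|\ge1$. Also $|1+z^2/r^2|\ge1/(2|z|)$ when $r\le2|z|$, and $|1+z^2/r^2|\ge\exp(-2|z|^2/r^2)$ when $r>2|z|$. Therefore
$$\log|\Pi(z)|\ge-C|z|^{3/2}\qquad(z\in\Sigma). \tag{10}$$

The function $G=\Pi H_m/\theta_m$ is entire and has finite order. By (8) and (9),
$$\log|G(z)|\le C(1+|z|^{3/2}) \tag{11}$$
on the lines $\Re z=\pm a$. With a larger $C$, the same bound holds between these lines. To see this, fix $z$ and apply the Phragmén–Lindelöf principle in the strip to $w\mapsto G(w)e^{(w-z)^2}$.

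Let $|z_0|\le R_m^{1/2}$, and average $\log|G|$ over the circle $|z-z_0|=R_m$. The arcs on which $|\Re z|<a$ have angular measure $O(1/R_m)$, so by (11) they contribute at most $O(R_m^{1/2})$. On the rest of the circle use (8) and (9). The mean of $|\Re z|$ is $(2/\pi+o(1))R_m$, and $\log\log R_m=\kappa_2m$. By subharmonicity,
$$\log|G(z_0)|\le-\Big(\frac2\pi-\pi c\kappa_2-o(1)\Big)mR_m.$$
Since $2/\pi-\pi c\kappa_2>0$, this estimate and (10) prove (7).

### Step 2: an upper bound for $\theta_m$

By (7), the supremum defining $\theta_m$ may be restricted to $|z|>R_m^{1/2}$. By (6), $|H_m|\le C\Xi_m$ on $\Sigma$. Hence
$$\theta_m\le C\exp(N_m^2-R_m^{1/4})\le\exp(-R_m^{1/5}). \tag{12}$$
In particular $[H_m]\to0$. Since $[P_m]\le C[Q_m]+[H_m]$, our normalization implies
$$1\ll[Q_m]\le1. \tag{13}$$

### Step 3: a lower bound for $\theta_m$

By (5) and (7),
$$[W_m]\le e^{-R_m}(\theta_m+\theta_{m+1}).$$
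Fix $z\in\Sigma_m$. The disc $|w-z|\le\epsilon_m$ lies in $\Sigma_{m+1}$. On this disc, (5) and (6) give
$$|Q_{m+1}(w)H_m(w)|\le C\,\Xi_m(z)\,e^{(1+\frac1{m+1})|z|^{1/2}}\big(\theta_{m+1}+e^{-R_m}\theta_m\big). \tag{14}$$

We now divide by $Q_{m+1}$. Put $V=C\,\Xi_m(z)$ with $C$ sufficiently large. By (6) and (13), $|Q_{m+1}|\le V$ on the disc, and $|Q_{m+1}(w_0)|\ge1/V$ at some point with $|w_0-z|\le\epsilon_m/2$.

The function $\log(V/|Q_{m+1}|)$ is nonnegative and superharmonic on the disc. The Poisson kernel at $w_0$ is at least $1/3$. So the mean of this function on the boundary circle is at most three times its value at $w_0$, hence at most $6\log V$. Thus the boundary mean of $\log|Q_{m+1}|$ is at least $-5\log V$.

Combining this with (14) and the subharmonicity of $\log|H_m|$, we get
$$|H_m(z)|\le C\,\Xi_m(z)^6\,e^{(1+\frac1{m+1})|z|^{1/2}}\big(\theta_{m+1}+e^{-R_m}\theta_m\big).$$
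For large $m$ we have $6m^{-3}\le\epsilon_m$. Taking the weighted supremum over $z\in\Sigma_m$ therefore gives
$$\theta_m\le Ce^{6N_m^2}\big(\theta_{m+1}+e^{-R_m}\theta_m\big).$$
The last term can be absorbed on the left, so $\theta_{m+1}\ge e^{-7N_m^2}\theta_m$ for all $m\ge m_0$. By iteration,
$$\theta_m\ge\theta_{m_0}\exp(-7mN_m^2).$$
Since $\theta_{m_0}>0$, this contradicts (12) for large $m$. Theorem 1 is proved. ∎

## 5. Surfaces: proof of Theorem 3

For surfaces $\Delta_\gamma=2\sinh(\ell_\gamma/2)$, so
$$2\sinh(\ell/2)\,a_\ell=\sum_{j\ge1}\frac{\nu(\ell/j)}{j}. \tag{15}$$
Put $\Phi(s)=F(s-\frac12)$. Then
$$\mathcal R(s):=\frac{\Phi(s)}{\Phi(s+1)}=\prod_\ell(1-e^{-\ell s})^{\nu(\ell)}$$
is a Dirichlet series with *integer* coefficients.

Assume that $F$ is rational and $F\neq1$. Let $\Lambda\subset\mathbb R$ be a finitely generated group containing the frequencies of a numerator and a denominator of $F$. The exponential polynomials in $s$ with frequencies in $\Lambda$ form a Laurent polynomial ring $\mathbb C[\Lambda]$, which has unique factorization. Call an element *normalized* if its lowest term is the constant $1$. The group $\operatorname{Aut}(\mathbb C)$ acts on coefficients.

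**Lemma 9.** *Let $\mathbb K$ be a subfield of $\mathbb C$, and let $A,B\in\mathbb K[\Lambda]$ be nonzero and coprime. The ideal $(A,B)$ contains nonzero elements of arbitrarily small width. Consequently $A$ and $B$ have $o(T)$ common zeros with $|\Im s|\le T$.*

*Proof.* Choose a basis of $\Lambda$. After multiplication by monomials, $A$ and $B$ are coprime polynomials in $k=\operatorname{rank}\Lambda$ variables, of degrees $u$ and $v$.

Let $h(n)=\binom{n+k}{k}$ be the dimension of the space of polynomials of degree at most $n$. For large $n$, the elements $UA+VB$ with $\deg U\le n-u$ and $\deg V\le n-v$ form a subspace of codimension
$$h(n)-h(n-u)-h(n-v)+h(n-u-v)=o(n^{k-1}).$$
The $h(n)$ monomials of degree at most $n$ have frequencies of size $O(n)$. So for any $\epsilon>0$, some interval of length $\epsilon$ contains the frequencies of $\gg_\epsilon n^{k-1}$ of them. For large $n$, their span meets the subspace nontrivially. The last assertion follows from (E1). ∎

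### Step 1: zeros of the irreducible factors

Write $\Phi=A_0/B_0$ with $A_0,B_0$ coprime and normalized. Suppose $A_0$ had a zero off the line $\Re s=\frac12$. By almost periodicity and Rouché's theorem, it would have $\gg T$ distinct such zeros with $|\Im s|\le T$. By Lemma 6, all but finitely many of these would be zeros of $B_0$, contradicting Lemma 9. The same argument applies to $B_0$.

Let $\mathcal F_+$ be the set of normalized irreducible factors of $A_0B_0$, and let $\mathcal F_-=\{U(s+1):U\in\mathcal F_+\}$. For $U\in\mathcal F_\pm$ put $c(U)=\pm\frac12$. Each such $U$ has zeros by (E1), and all of them lie on $\Re s=c(U)$.

Thus $\mathcal F_+$ and $\mathcal F_-$ are disjoint, and the fraction
$$\mathcal R=A/B,\qquad A(s)=A_0(s)B_0(s+1),\quad B(s)=B_0(s)A_0(s+1),$$
is in lowest terms. The normalized irreducible factors of $AB$ form the set $\mathcal F=\mathcal F_+\cup\mathcal F_-$.

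### Step 2: integrality

This step is a version of Fatou's lemma on rational power series. Apply $\sigma\in\operatorname{Aut}(\mathbb C)$ to the formal identity $A=B\mathcal R$. Uniqueness of the normalized reduced fraction gives $A^\sigma=A$ and $B^\sigma=B$. Hence $A,B\in\mathbb Q[\Lambda]$, and $\operatorname{Aut}(\mathbb C)$ permutes the finite set $\mathcal F$. In particular, the members of $\mathcal F$ have algebraic coefficients.

By Lemma 9 there is a nonzero $E=UA+VB$, with $U,V\in\mathbb Q[\Lambda]$, whose width is less than every positive frequency of $B$. The Dirichlet series $E/B=U\mathcal R+V$ has bounded denominators, and it begins with all the terms of $E$.

For a prime $p$, let $\|\cdot\|_p$ be the largest $p$-adic absolute value of a coefficient. By Gauss's lemma it is multiplicative on Dirichlet series with bounded denominators. So
$$\|E\|_p=\|B\|_p\,\|E/B\|_p\ge\|B\|_p\,\|E\|_p.$$
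Hence $B$ has integer coefficients, and so does $A=B\mathcal R$.

Now work in a number field containing the coefficients of the members of $\mathcal F$. At each finite place, every normalized factor of $AB$ has Gauss norm at least $1$, while $AB$ has norm $1$. So the coefficients of the members of $\mathcal F$ are algebraic integers.

### Step 3: coefficients at the vertices

Let $U=\sum u_\lambda e^{-\lambda s}\in\mathcal F$, and let $\lambda$ be a vertex of its Newton polytope in $\Lambda\otimes_{\mathbb Z}\mathbb R$. We claim that
$$|u_\lambda|\le e^{c(U)\lambda}. \tag{16}$$

For a unitary character $\chi$ of $\Lambda$, put $U_\chi(s)=\sum_\xi\chi(\xi)u_\xi e^{-\xi s}$. By Kronecker's approximation theorem, $U_\chi$ is a locally uniform limit of vertical translates of $U$. By Hurwitz's theorem, it has no zeros in $\Re s>c(U)$.

In that half-plane, the Haar average $J(s)=\int\log|U_\chi(s)|\,d\chi$ is harmonic and independent of $\Im s$. It tends to $0$ as $\Re s\to\infty$, so $J=0$.

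Choose $w\in\operatorname{Hom}(\Lambda,\mathbb Z)$ whose minimum on the frequencies of $U$ is attained only at $\lambda$. Replace $\chi$ by $\chi\zeta^w$ and average over $|\zeta|=1$. Jensen's inequality gives
$$0=J(x)\ge\log|u_\lambda e^{-\lambda x}|\qquad(x>c(U)).$$
This proves (16).

Consider all $V=\sum v_\xi e^{-\xi s}\in\mathcal F$ with the same set of frequencies as $U$. This family is stable under $\operatorname{Aut}(\mathbb C)$, and it has equally many members in $\mathcal F_+$ and $\mathcal F_-$. So $\prod_Vv_\lambda$ is a nonzero rational integer, and by (16) its modulus is at most $1$. It follows that $u_\lambda$ is an algebraic unit and that equality holds in (16).

### Step 4: the factors are binomials

Let $U\in\mathcal F_+$ and $\tilde U(s)=U(s+1)$. At each vertex $\lambda$, the number $e^\lambda=u_\lambda/\tilde u_\lambda$ is a unit. For $\sigma\in\operatorname{Aut}(\mathbb C)$, equality in (16) for $U^\sigma$ and $\tilde U^\sigma$ gives
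$$|\sigma(e^\lambda)|=e^{\kappa_\sigma\lambda},\qquad\kappa_\sigma=c(U^\sigma)-c(\tilde U^\sigma)\in\{-1,0,1\}. \tag{17}$$
The exponent $\kappa_\sigma$ is independent of the vertex. So for every $\lambda$ in the group $\Lambda'$ generated by the vertices, $e^\lambda$ is a unit in one fixed number field and satisfies (17).

A number field has only finitely many integers whose conjugates all have modulus at most $e$. Hence $\Lambda'\cap[-1,1]$ is finite, and $\Lambda'$ is cyclic. The Newton polytope is therefore a segment, and $U$ is a polynomial in a single $e^{-\ell s}$ with $0<\ell\in\Lambda$. Since $U$ is irreducible, it has degree one in this variable. Thus
$$U(\tfrac12+z)=1-\alpha\tau^{-z},\qquad|\alpha|=1,\quad\tau=e^\ell.$$

By (17), $\tau$ is a unit whose conjugates have modulus $\tau$, $1$ or $\tau^{-1}$. In its Galois closure, write $\operatorname{Log}x=(\log|\sigma x|)_\sigma$. If a conjugate $\tau'$ has modulus $\tau^{\pm1}$, then $\tau'\overline{\tau'}=\tau^{\pm2}$, so
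$$\operatorname{Log}\tau'+\operatorname{Log}\overline{\tau'}=\pm2\operatorname{Log}\tau.$$
The three Log vectors have equal Euclidean length, which forces $\operatorname{Log}\tau'=\pm\operatorname{Log}\tau$. By Kronecker's theorem, $\tau'\tau^{\mp1}$ is a root of unity.

So for a suitable $N$, every conjugate of $\tau^N$ off the unit circle is $\tau^{N}$ or $\tau^{-N}$. Both occur, since the norm is $\pm1$. Hence $\tau^N$ is a Salem number. This proves (1), with pairwise coprime factors.

### Step 5: the two criteria

Either hypothesis (i) or (ii) forces equal areas. Suppose the surfaces are not isospectral. By Theorem 1, $F$ is then rational, so it has the form (1).

Put $\ell_0=\min\mathcal E$. This is the length of a closed geodesic on one of the surfaces, and it is an integer multiple of some $\log\tau_i$. The length of a suitable iterate of that geodesic is the logarithm of a Salem number. This contradicts (ii).

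For (i), let $\delta=\lim D(T)/T$. By (1) and Lemma 9,
$$2\pi\delta=\sum_i|n_i|\log\tau_i.$$
Expanding the logarithm of (1) then gives $|\ell a_\ell|\le2\pi\delta$ for every $\ell$.

By (15), $\ell_0$ is the least length with $\nu(\ell_0)\ne0$. The integer $\nu(\ell_0)$ is even, because reversal pairs off the oriented closed geodesics. Together with Theorem 1(b), this yields
$$\delta\ge\max\Big(\frac{\ell_0}{2\pi\sinh(\ell_0/2)},\ \frac{2\ell_0}\pi\Big).$$
The first entry exceeds $0.31$ when $\ell_0\le\frac12$, and the second does when $\ell_0\ge\frac12$. This contradicts (i). ∎

## 6. The length threshold: proof of Theorem 4

We use the standard factorization of the Ruelle zeta function $R_M(s)=\prod_{\gamma\text{ primitive}}(1-e^{-s\ell_\gamma})$; see [Fr] and [BO, Chapter 3]. It equals $Z_M(s)$ times a finite product of integer powers of twisted Selberg zeta functions $Z_{M,\sigma}(s+q)$ with $q\ge1$. Each $Z_{M,\sigma}(s)$ is meromorphic, and its nonreal zeros and poles lie on $\Re s=\rho$. For $r>0$, the order of $Z_M$ at $\rho+ir$ is the multiplicity of the eigenvalue $\rho^2+r^2$.

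Consequently $\mathcal R=R_{M_1}/R_{M_2}$ has order $\mu(r)$ at $\rho+ir$ for every $r>0$.

By hypothesis there is a $\kappa<1$ with $D_L(T)\le\kappa e^{\rho T}/(\rho T)$ for large $T$. The product $\mathcal R(s)=\prod_\ell(1-e^{-s\ell})^{\nu(\ell)}$ therefore converges absolutely for $\Re s>\rho$. As $x\downarrow0$, partial summation gives
$$\big|\log|\mathcal R(\rho+x+ir)|\big|\le\sum_\ell|\nu(\ell)|e^{-(\rho+x)\ell}+O(1)\le(\kappa+o(1))\log\frac1x.$$
Thus $|\mu(r)|\le\kappa<1$, and so $\mu(r)=0$ for all $r>0$. Corollary 2(i) completes the proof. ∎

## 7. An exceptional pair: proof of Theorem 5

We use Vignéras's construction [Vi], with a level chosen so that one quadratic field is selective in the sense of Chinburg–Friedman [CF]. The mechanism is that of Labesse–Langlands [LL], which also underlies [BP]. For the standard facts about quaternion algebras, see [Vo].

### The groups

Let $L=\mathbb Q(\sqrt{21})$, with quadratic idele class character $\omega=\prod_v\omega_v$. Its fundamental unit $u=(5+\sqrt{21})/2$ has norm $1$ and trace $5$, and $\mathbb Z[u]$ is its ring of integers.

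Let $B=L\oplus Lj$, with $j^2=-1$ and $jx=\bar xj$. This quaternion algebra over $\mathbb Q$ is ramified exactly at $3$ and $7$. Fix a maximal order $O$ containing $u$. A superscript $1$ denotes the elements of reduced norm one.

At any place $v$, an element $\gamma\in B_v^1$ of trace $5$ has the form $xux^{-1}$ with $x\in B_v^\times$. Define
$$\varepsilon_v(\gamma)=\omega_v(\operatorname{nrd}x).$$
This is well defined because the centralizer of $u$ is $L_v^\times$, and it is locally constant. It has the following properties.

1. For $\gamma\in B^1$ of trace $5$, we have $\prod_v\varepsilon_v(\gamma)=1$, since $x$ can be chosen in $B^\times$.
2. We have $\varepsilon_\infty=1$, since $L$ is real.
3. If $p\ne3,7$ and $\gamma\in O_p^1$ has trace $5$, then $\varepsilon_p(\gamma)=1$. Indeed, $O_p\cong M_2(\mathbb Z_p)$, and $\mathbb Z_p^2$ is free over the maximal order $\mathbb Z_p[\gamma]$. So $x$ can be chosen in $O_p^\times$, and $\omega_p$ is unramified.
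4. We have $\varepsilon_v(u^{\pm1})=1$, since $u^{-1}=juj^{-1}$ and $\operatorname{nrd}j=1$.

Put $K_p=O_p^1$ for $p\ne3,7$. For $p=3,7$ put
$$K_p=L_p^1\cdot\big(B_p^1\cap(1+p^nO_p)\big),\qquad n\ge1.$$
As $n$ grows, these compact open groups decrease to $L_p^1$, whose only elements of trace $5$ are $u^{\pm1}$. By compactness and property 4, we can fix $n$ so that $\varepsilon_p=1$ on all elements of trace $5$ in $K_p$.

Let $K=\prod_pK_p$. Choose $g_0\in B_3^\times$ with $\omega_3(\operatorname{nrd}g_0)=-1$, and set
$$\Gamma_1=B^1\cap K,\qquad\Gamma_2=B^1\cap g_0Kg_0^{-1}.$$
These are cocompact lattices in $\mathrm{SL}_2(\mathbb R)$ containing $-1$. They have equal covolume by strong approximation. All their traces are integers congruent to $\pm2$ modulo $7$, so they contain no elliptic elements. Let $M_1,M_2$ be the corresponding closed surfaces.

The group $\Gamma_1$ contains $u$. An element of trace $5$ in $\Gamma_2$ would have $\varepsilon_3=-1$ and all other signs equal to $1$, contradicting property 1. So the length $\ell_0=2\log u$ occurs on $M_1$ but not on $M_2$. In particular $a_{\ell_0}\neq0$.

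### All other quadratic fields cancel

Fix an integer $t=2\cosh(\ell/2)>2$ such that $E=\mathbb Q(\sqrt{t^2-4})$ differs from $L$. We show that $a_\ell=0$.

Choose $f_\infty\in C_c(\mathrm{SL}_2(\mathbb R))$ with nonzero orbital integral on the conjugacy class of trace $t$, and put $f=f_\infty\otimes1_K$. For $g\in B_{\mathbb A}^\times$ define
$$I(g)=\int_{B^1\backslash B^1_{\mathbb A}}\ \sum_{\gamma\in B^1,\ \operatorname{tr}\gamma=t}f(g^{-1}x^{-1}\gamma xg)\,dx.$$
By strong approximation and the usual unfolding, $I(1)$ and $I(g_0)$ are the same nonzero constant times $\sum_{\ell_\gamma=\ell}1/j_\gamma$, computed on $M_1$ and on $M_2$ respectively. It therefore suffices to show that $I$ is constant.

The function $I$ is left invariant under $B^1_{\mathbb A}$, so it is a function of $\operatorname{nrd}g\in\mathbb A^\times$. As such, it is invariant under three subgroups.

- It is invariant under $\operatorname{nrd}B^\times=\mathbb Q^\times$. Indeed, conjugation by $B^\times$ preserves the measure and permutes the terms of the sum.
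- It is invariant under $N_{E/\mathbb Q}\mathbb A_E^\times$. To see this, unfold $I$ into adelic orbital integrals, one for each $B^1$-conjugacy class of $\gamma$. Each depends only on $\operatorname{nrd}g$. Each is unchanged by $g\mapsto eg$ for $e\in\mathbb A[\gamma]^\times\cong\mathbb A_E^\times$, by the substitution $x\mapsto exe^{-1}$.
- It is invariant under $\mathbb Z_p^\times$ for $p\ne3,7$, because $O_p^\times$ normalizes $K$.

The only real quadratic field unramified outside $\{3,7\}$ is $L$. So $E$ is ramified at some $p\ne3,7$. By class field theory, the three subgroups generate $\mathbb A^\times$. Hence $I$ is constant and $a_\ell=0$.

### Conclusion

If $a_\ell\ne0$, then $e^{\ell/2}$ is a unit of $L$, so $\ell\in\ell_0\mathbb N$. Thus $F$ is a nonconstant meromorphic function of $w=e^{-\ell_0z}\in\mathbb C^\times$. It tends to $1$ at $w=0$ and, by evenness, at $w=\infty$. So it is a nonconstant rational function of $w$.

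In particular $F$ has zeros, and the surfaces are not isospectral. Theorem 1(b) gives $D(T)\asymp T$.

By periodicity and Lemma 6, all zeros and poles of $F$ lie on $|w|=1$. Therefore $a_{k\ell_0}=O(1/k)$. Möbius inversion in (15) shows that $\nu$ is supported on $\ell_0\mathbb N$ and that $\nu(k\ell_0)=O(e^{k\ell_0/2}/k)$. Summing gives $D_L(T)\ll e^{T/2}/T$. ∎

## References

[BP] A. Bartel and A. Page, *Vignéras orbifolds: isospectrality, regulators, and torsion homology*, arXiv:2407.07240.

[BR] C. Bhagwat and C. S. Rajan, *On a spectral analog of the strong multiplicity one theorem*, Int. Math. Res. Not. (2011).

[BoP] E. Bombieri and A. Perelli, *Zeros and poles of Dirichlet series*, Rend. Lincei Mat. Appl. 12 (2001).

[BO] U. Bunke and M. Olbrich, *Selberg Zeta and Theta Functions*, Akademie Verlag, 1995.

[CF] T. Chinburg and E. Friedman, *An embedding theorem for quaternion algebras*, J. London Math. Soc. 60 (1999).

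[EGM] J. Elstrodt, F. Grunewald and J. Mennicke, *Groups Acting on Hyperbolic Space*, Springer, 1998.

[Fr] D. Fried, *The zeta functions of Ruelle and Selberg. I*, Ann. Sci. École Norm. Sup. 19 (1986).

[Ga1] R. Gangolli, *The length spectra of some compact manifolds of negative curvature*, J. Differential Geom. 12 (1977).

[Ga2] R. Gangolli, *Zeta functions of Selberg's type for compact space forms of symmetric spaces of rank one*, Illinois J. Math. 21 (1977).

[Ke] D. Kelmer, *A refinement of strong multiplicity one for spectra of hyperbolic manifolds*, Trans. Amer. Math. Soc. 366 (2014); arXiv:1108.2977.

[KS] P. Kurasov and P. Sarnak, *Stable polynomials and crystalline measures*, J. Math. Phys. 61 (2020).

[LL] J.-P. Labesse and R. P. Langlands, *L-indistinguishability for SL(2)*, Canad. J. Math. 31 (1979).

[La] R. E. Langer, *On the zeros of exponential sums and integrals*, Bull. Amer. Math. Soc. 37 (1931).

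[Li] B. Q. Li, *On the number of zeros and poles of Dirichlet series*, Trans. Amer. Math. Soc. 370 (2018); arXiv:1602.08458.

[Na] F. L. Nazarov, *Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type*, St. Petersburg Math. J. 5 (1994).

[NI] *Near isospectrality and spectral rigidity for compact locally symmetric manifolds*, arXiv:2606.09320.

[OU] A. Olevskii and A. Ulanovskii, *Fourier quasicrystals with unit masses*, C. R. Math. 358 (2020); arXiv:2009.12810.

[St] N. Steinmetz, *Eine Verallgemeinerung des zweiten Nevanlinnaschen Hauptsatzes*, J. Reine Angew. Math. 368 (1986).

[Vi] M.-F. Vignéras, *Variétés riemanniennes isospectrales et non isométriques*, Ann. of Math. 112 (1980).

[Vo] J. Voight, *Quaternion Algebras*, Springer, 2021.
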